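\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{concthm}{Theorem~\ref{thm:conc}}
\newtheorem*{smooththm}{Theorem~\ref{thm:smooth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We show that every 2-component unlink of closed surfaces in $S^4$, orientable or not, has infinitely many splitting spheres that are pairwise not topologically isotopic in the link complement. The orientable case was previously known. The conclusion persists when a 2-knot is summed onto each component. If the unlink has mod 2 first Betti number at least two, it persists when arbitrary knotted surfaces are summed on. For every split link with two unknotted projective plane summands, we find infinitely many splitting spheres that are homotopic but pairwise not concordant.
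\end{abstract}

\title{Splitting spheres for nonorientable links in $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the uniqueness of splitting spheres for links of surfaces in $S^4$. Our links are smooth, and their components are closed connected surfaces that need not be orientable. Splitting spheres and isotopies between them are topological and locally flat unless we say otherwise.

\begin{definition}
A 2-component link $L=L_1\sqcup L_2$ in $S^4$ is \emph{split} if $L_1$ and $L_2$ lie in disjoint smooth 4-balls. A \emph{splitting sphere} for $L$ is a 3-sphere in $S^4\setminus L$ that separates $L_1$ from $L_2$. Two splitting spheres are \emph{concordant} if they are the two ends of a locally flat $S^3\times I$ properly embedded in $(S^4\setminus L)\times I$.
\end{definition}

A split 2-component link in $S^3$ has one splitting sphere up to isotopy. Hughes--Kim--Miller \cite{HKM} showed that this fails in $S^4$: an orientable unlink with a component of genus at least four has two non-isotopic splitting spheres. Using the barbell diffeomorphisms of Budney--Gabai \cite{BG}, Tatsuoka \cite{Tat} found infinitely many smoothly non-isotopic splitting spheres for the unlink of two 2-spheres. Kim--Nahm--Tatsuoka \cite[Theorem 4.3]{KNT} found infinitely many for every oriented split link in which one component is unknotted of positive genus. Most recently, Lin--Xie--Zhang \cite[Theorem 1.1]{LXZ} proved that every split link of two 2-spheres has infinitely many smooth splitting spheres that are pairwise not topologically isotopic. They also gave a general criterion \cite[Proposition 1.3]{LXZ}, which applies when the exterior of one component contains a homotopically essential embedded 2-sphere and the group of the other has an element whose square is nontrivial.

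These results settle the question for orientable unlinks. We extend them to all unlinks, and to many knotted links.

\begin{theorem}\label{thm:main}
Let $K_1\sqcup K_2$ be a split link in $S^4$, and let $U_1,U_2$ be unknotted surfaces. Suppose that either
\begin{enumerate}
\item $\dim H_1(U_1;\F)+\dim H_1(U_2;\F)\ge2$, or
\item $K_1$ and $K_2$ are 2-spheres.
\end{enumerate}
Then the split link $(K_1\#U_1)\sqcup(K_2\#U_2)$ has infinitely many pairwise non-isotopic splitting spheres. In particular, so does every 2-component unlink, orientable or not.
\end{theorem}

Here an \emph{unknotted} surface is the standard 2-sphere, a connected sum of standard tori, or a connected sum of standard projective planes. The projective planes may have either normal Euler number $\pm2$. An \emph{unlink} is a split union of unknotted surfaces. In case (1) there is no restriction on the genus, orientability or knot type of $K_1$ and $K_2$.

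\begin{remark}
When both components are 2-spheres, Theorem~\ref{thm:main} is the theorem of Lin--Xie--Zhang, which we quote and do not reprove. When there is a torus summand, our argument is a small variation on \cite{KNT} and \cite{LXZ}. The remaining cases need different methods. For example, the exterior of an unknotted projective plane contains no essential embedded 2-sphere on which to build a barbell: its $\pi_2$ is generated by a class of square $\pm4$ in the universal cover.
\end{remark}

The next two theorems treat these remaining cases. The first gives a stronger conclusion than non-isotopy.

\begin{theorem}\label{thm:conc}
Let $L$ be a 2-component split link with at least two unknotted projective plane summands, on the same component or on different components. Then $L$ has infinitely many splitting spheres that are all homotopic in $S^4\setminus L$ but are pairwise not concordant.
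\end{theorem}

The source of these spheres is the 2-torsion in the link group. We use the quadratic forms over the infinite dihedral group with which Cappell \cite{Cap} obstructed connected sum decompositions in high dimensions. The idea of detecting such forms by Arf invariants of finite covers is also his. For related uses of surgery theory in dimension four, see \cite{BDK,KK}. The main point here is to obtain an obstruction that depends only on the spheres, and not on a choice of homotopy between them.

With only one projective plane, this construction would need the 5-dimensional $s$-cobordism theorem for the group $\Z*\Z/2$, which is not available. In that case we instead construct diffeomorphisms directly and distinguish them by a refinement of the Dax invariant of disks \cite{Dax,Gab}.

\begin{theorem}\label{thm:smooth}
Let $L=L_1\sqcup L_2$ be a split link in which $L_1$ is a 2-knot and $L_2$ is the connected sum of a 2-knot and an unknotted projective plane. Then $L$ has infinitely many smooth splitting spheres that are pairwise not topologically isotopic.
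\end{theorem}

We do not know how to remove the hypotheses of Theorem~\ref{thm:main} altogether. Moreover, the spheres of Theorem~\ref{thm:conc} come from Freedman's work, so we only know them to be locally flat. Our other examples are smooth.

\begin{question}
Does every split link of two surfaces in $S^4$ have infinitely many splitting spheres? Can the spheres in Theorem~\ref{thm:conc} be chosen to be smooth?
\end{question}

\subsection*{Organization}
Section~\ref{sec:covers} describes the covers of the link exterior that we use. Section~\ref{sec:arf} develops an Arf invariant obstruction for framed 6-manifolds, and Section~\ref{sec:dax} studies double points in homotopies of disks. In Section~\ref{sec:construct} we apply these tools to prove Theorems~\ref{thm:conc}, \ref{thm:smooth} and \ref{thm:main}.

\section{Covers of the exterior}\label{sec:covers}

From now on, homology and intersection numbers have coefficients in $\F$. Let $L=L_1\sqcup L_2$ be a split link with exterior $X$, and let $X_i$ be the exterior of $L_i$ alone. Then $X=X_1\#X_2$. We write $\Sigma$ for the connected sum sphere and $X_1^\circ,X_2^\circ$ for its two sides.

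If $f$ is a homeomorphism of $X$ fixing $\partial X$, then $f(\Sigma)$ is a splitting sphere. Since $S^4\setminus L$ is $X$ with an open collar attached, an isotopy or concordance between two such spheres can be compressed into the interior of $X$. The isotopy extension theorem \cite{EK} then gives the following.

\begin{lemma}\label{lem:iso}
Let $f,f'$ be homeomorphisms of $X$ fixing $\partial X$. If $f(\Sigma)$ and $f'(\Sigma)$ are isotopic, then there is an isotopy $F_\tau$ of homeomorphisms rel.\ $\partial X$ with $F_0=f$ and $F_1(X_2^\circ)=f'(X_2^\circ)$.
\end{lemma}

Let $w_i\in H^1(X_i)$ be the mod 2 linking number with $L_i$, and let $\wh X_i$ be the associated double cover. There is an exact transfer sequence
\begin{equation}\label{eq:transfer}
H_{j+1}(X_i)\longrightarrow H_j(X_i)\xrightarrow{\ \tr\ }H_j(\wh X_i)\longrightarrow H_j(X_i)\xrightarrow{\ \cap w_i\ }H_{j-1}(X_i).
\end{equation}

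\begin{lemma}\label{lem:transfer}
We have $H_3(X_i)=H_3(\wh X_i)=0$, and $\tr\colon H_2(X_i)\to H_2(\wh X_i)$ is injective.
\end{lemma}

\begin{proof}
Since $L_i$ is connected, Alexander duality gives $H_3(X_i)=0$. The rest follows from \eqref{eq:transfer}.
\end{proof}

Let $\Gamma=\langle s\rangle*\langle t\rangle$, where $t$ has order two. We will either take $s$ of order two, so that $\Gamma$ is the infinite dihedral group $D_\infty$, or take $s$ of infinite order when $L_1$ is a 2-sphere. Linking numbers with $L_1$ and $L_2$ give a surjection
\[\pi_1(X)=\pi_1(X_1)*\pi_1(X_2)\longrightarrow\Gamma.\]
Let $\wt X$ be the corresponding regular cover. The lifts of $\Sigma$ cut $\wt X$ into \emph{blocks}, arranged as the vertices of the Bass--Serre tree of $\Gamma$. Let $B$ be the block over $X_2^\circ$ with stabilizer $\langle t\rangle$. It is a twice-punctured copy of $\wh X_2$. Let $\Sigma_1$ be the lift of $\Sigma$ between $B$ and the block with stabilizer $\langle s\rangle$, and put $\Sigma_h=h\Sigma_1$ for $h\in\Gamma$. By Mayer--Vietoris, $H_2(\wt X)$ is the orthogonal direct sum of the groups $H_2$ of the blocks.

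Suppose that a homeomorphism $f$ of $X$ fixes pointwise a path-connected subspace that contains $\partial X$ and carries $\pi_1(X)$. We call such an $f$ \emph{admissible}. The preimage of that subspace in $\wt X$ is connected, so $f$ has a lift $\wt f$ that fixes the preimage pointwise and commutes with $\Gamma$. An isotopy rel.\ $\partial X$ starting at $f$ lifts to a $\Gamma$-equivariant isotopy rel.\ $\partial\wt X$ starting at $\wt f$.

\begin{remark}\label{rem:rp2}
The exterior of an unknotted projective plane is a disk bundle over $\RP^2$, whose fundamental group is generated by a meridian \cite{Mas}. A connected sum can be formed in a small ball missing the zero section and a given fiber. Hence an unknotted projective plane summand of $L_i$ gives a smooth projective plane $R\subset X_i^\circ$ with $w_i|_R\ne0$. It also gives a smooth properly embedded disk $(D,\partial D)\subset(X_i^\circ,\partial X_i)$ meeting $R$ transversely in one point. Different summands give disjoint projective planes.
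\end{remark}

\section{Arf invariants}\label{sec:arf}

Let $W$ be a compact topological 6-manifold with a stable framing. The framing gives a stable map $S^6\to W/\partial W$. A class $x\in H_3(W)\cong H^3(W,\partial W)$ gives a map $W/\partial W\to K(\F,3)$, and the composite is an element
\[q(x)\in\pi_6^s(K(\F,3))\cong\F.\]
The function $q$ is the \emph{Kervaire form}. We use the following standard properties; see \cite{Bro69,Bro72,Brown} and \cite[Chapter 5]{Wall}.
\begin{enumerate}
\item[(Q1)] We have $q(x+y)=q(x)+q(y)+x\cdot y$.
\item[(Q2)] Framed codimension-0 embeddings preserve $q$.
\item[(Q3)] If $W$ is the boundary of a framed 7-manifold, then $q$ has Arf invariant zero.
\item[(Q4)] Suppose that $x$ is represented by a generically immersed, normally framed 3-sphere, and that the stable framing induced on $S^3$ extends over $D^4$. Then $q(x)$ is the parity of the number of double points.
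\end{enumerate}
For a normal map to a framed manifold, (Q4) applies to the immersed spheres that define Wall's self-intersection form $\mu$ on the surgery kernel. It also applies to their lifts to finite covers.

The radical of the intersection form on $H_3(W)$ is the image of $H_3(\partial W)$. We call $W$ \emph{proper} if $q$ vanishes on this radical. By (Q2), this depends only on the framed manifold $\partial W$. If $W$ is proper, then $q$ descends to a nonsingular quadratic form, whose Arf invariant we denote by $\Arf(W)$.

\begin{lemma}\label{lem:bordism}
If $W$ is proper and is framed bordant rel.\ boundary to $W'$, then $\Arf(W)=\Arf(W')$.
\end{lemma}

\begin{proof}
Let $J$ be the image of $H_3(\partial W)$ in $H_3(W\cup-W')$. Then $q|_J=0$. By Mayer--Vietoris and duality, $J^\perp$ is the image of $H_3(W)\oplus H_3(W')$. So $J^\perp/J$ is the orthogonal sum of the nonsingular forms of $W$ and $W'$. Passing to $J^\perp/J$ does not change the Arf invariant, and the lemma follows from (Q3).
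\end{proof}

Let $D_\infty$ act on $\Z$ by $t(x)=-x$ and $s(x)=1-x$, so that $r=st$ acts as $x\mapsto x+1$. For odd $k$, this induces an action on $\Z/k$ in which each reflection has exactly one fixed point. As a model for $K(D_\infty,1)$ we take
\[\mathcal K=\RP^\infty\cup[-1,1]\cup\RP^\infty,\]
two copies of $\RP^\infty$ joined by an arc. Given a map $\varphi\colon W\to\mathcal K$, let $W^{(k)}$ be the $k$-fold cover of $W$ associated to the action on $\Z/k$, with the lifted framing.

\begin{proposition}\label{prop:split}
Let $W$ be a compact framed 6-manifold with a map $\varphi\colon W\to\mathcal K$, and let $k\equiv1\pmod4$. Suppose that:
\begin{itemize}
\item $W$ and $W^{(k)}$ are proper;
\item $\varphi|_{\partial W}$ is transverse to $0\in[-1,1]$, and the preimage $T$ of $0$ in $\partial W$ is the mapping torus of a homeomorphism of $S^3$;
\item the stable framing induced on one fiber of $T$ extends over $D^4$.
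\end{itemize}
Then $\Arf(W^{(k)})=\Arf(W)$.
\end{proposition}

\begin{proof}
By topological transversality \cite[\S9.5]{FQ}, we may homotope $\varphi$ rel.\ boundary so that $V=\varphi^{-1}(0)$ is a framed 5-manifold with boundary $T$. We may assume that $\varphi$ is the projection on a bicollar $V\times[-1,1]$.

Coning the fibers of $T$ gives a $D^4$-bundle $V_0$ over $S^1$. The framing of $T$ extends over one fiber of $V_0$. What remains of $V_0$ is a 5-cell, and $\pi_4(\mathrm{Top})=0$ \cite{KS}, so the framing extends over $V_0$. The framed bordism group in dimension five is $\pi_5^s=0$. Hence $V\cup_T-V_0$ bounds a framed 6-manifold $Q$.

Attach $Q\times[-1,1]$ to $W\times I$ along $V\times[-1,1]\times\{1\}$, and map it to $\mathcal K$ by projection to $[-1,1]$. This is a framed bordism over $\mathcal K$, rel.\ boundary, from $W$ to a manifold in which the preimage of $0$ is $V_0$. The bordism lifts to the $k$-fold covers. By Lemma~\ref{lem:bordism}, we may therefore assume that $W=W_-\cup_{V_0}W_+$, where $W_-$ and $W_+$ map to the two halves of $\mathcal K$.

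Since $H_2(V_0)=H_3(V_0)=0$, the quadratic form of $W$ is the orthogonal sum of those of $W_-$ and $W_+$. Let $\wh W_\pm$ be the double cover of $W_\pm$ pulled back from $\RP^\infty$. Each of $s$ and $t$ acts on $\Z/k$ with one fixed point and $(k-1)/2$ free orbits. So $W^{(k)}$ is assembled, along $k$ copies of $V_0$, from one copy of each of $W_\pm$ and $(k-1)/2$ copies of each of $\wh W_\pm$. Its quadratic form is the orthogonal sum of the forms of these pieces, and in particular each piece is proper. As $(k-1)/2$ is even,
\[\Arf(W^{(k)})=\Arf(W_-)+\Arf(W_+)=\Arf(W).\qedhere\]
\end{proof}

\section{Homotopies of disks}\label{sec:dax}

In this section $L$ is as in Theorem~\ref{thm:smooth}, and $s$ has infinite order. Let $R,D\subset X_2^\circ$ be as in Remark~\ref{rem:rp2}, and fix a lift $\wt D\subset B$ of $D$. Fix also a smooth arc $\alpha$ from $\partial X_1$ to $\partial X_2$ that crosses $\Sigma$ once and misses $D\cup R$. Let $\alpha_h$ be the lift of $\alpha$ that crosses $\Sigma_h$.

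\begin{lemma}\label{lem:homology}
\leavevmode
\begin{enumerate}
\item Every $b\in H_3(\wt X)$ satisfies $b=\sum_h(b\cdot\alpha_h)\Sigma_h$.
\item All intersection numbers between classes in $H_*(\wt X)$ vanish.
\item The relative cycle $\wt D+t\wt D$ is null-homologous in $(B,B\cap\partial\wt X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blocks over $X_1^\circ$ are punctured copies of the infinite cyclic cover $X_1^\infty$. Since $X_1$ is a homology circle, $H_*(X_1^\infty)$ is finite \cite{Mil}. Since $X_1$ has the homotopy type of a 3-complex, $H_3(X_1^\infty)$ lies in a free $\F[s^{\pm1}]$-module, so it is zero. If $x,y\in H_2(X_1^\infty)$, then $s^ny=y$ for arbitrarily large $n$. Cycles are compact, so $x\cdot y=x\cdot s^ny=0$.

Next, $H_2(X_2)\cong H^1(L_2)\cong\F$, and $[R]\cap w_2\ne0$ because $w_2^2$ is nonzero on $R$. By \eqref{eq:transfer} and Lemma~\ref{lem:transfer}, $H_2(\wh X_2)$ is one-dimensional and is generated by $\tr[R]$. This class has self-intersection $2(R\cdot R)=0$. By duality, $H_2(\wh X_2,\partial\wh X_2)$ is also one-dimensional. So $t$ acts trivially on it, which proves (3).

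Since $H_3(X_1^\infty)=H_3(\wh X_2)=0$, Mayer--Vietoris shows that the spheres $\Sigma_h$ generate $H_3(\wt X)$. This gives (1). We have checked (2) for 2-dimensional classes in each block. It holds for classes of dimensions one and three because each $\Sigma_h$ separates, and $H_4(\wt X)=0$.
\end{proof}

We now give a homological definition of a mod 2 Dax invariant, which makes its topological invariance evident. For the smooth theory, see \cite{Dax,Gab,KT}.

A \emph{disk homotopy} is a continuous map $H\colon D\times I\to X$ such that each $H_\tau$ is the inclusion on $\partial D$ and sends the interior of $D$ to the interior of $X$, and such that $H_0$ and $H_1$ are embeddings. Let $\wt H$ be the lift that agrees with $\wt D$ on $\partial D$.

Sweep out $D$ by arcs $c_\sigma\colon I\to D$, $\sigma\in I$, with common endpoints on $\partial D$. These arcs are otherwise disjoint, and $\partial D=c_0\cup c_1$. Let $M$ be $\wt X$ with an open collar attached, let $\Delta\subset M\times M$ be the diagonal, and let $\Theta\in H^4(M\times M,M\times M\setminus\Delta)$ be the Thom class.

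\begin{definition}
Let $A=\{(\sigma,x,y,\tau)\in I^4: x\le y\}$. For a disk homotopy $H$ and $\gamma\in\Gamma\setminus\{1\}$, define $\Psi_\gamma\colon A\to M\times M$ by
\[\Psi_\gamma(\sigma,x,y,\tau)=\big(\wt H_\tau(c_\sigma(x)),\ \gamma\wt H_\tau(c_\sigma(y))\big).\]
Set $d_\gamma(H)=\langle\Theta,\Psi_{\gamma*}[A,\partial A]\rangle$ and $d(H)=\sum_{\gamma\neq1}d_\gamma(H)\gamma\in\F[\Gamma]$.
\end{definition}

To see that this makes sense, we check that $\Psi_\gamma(\partial A)$ misses $\Delta$. On the face $x=y$ this holds because $\Gamma$ acts freely. On the faces $\tau=0,1$ it holds because $H_0$ and $H_1$ are embeddings. On the other faces, one of the two points lies on a lift of $\partial D$, and the other lies on a different lift of $\partial D$ or in the interior of $\wt X$. The sum is finite by compactness.

The invariant $d$ is additive under concatenation, is unchanged by reversal, and vanishes on isotopies. For a generic smooth homotopy, $d_\gamma$ counts the double points with group element $\gamma$ whose two preimages lie on a common arc $c_\sigma$.

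Write $h'\prec h$ if $h'\ne h$ and $\Sigma_{h'}$ separates $\Sigma_h$ from the interior of $B$. Put
\[[\gamma]=\gamma+\gamma^{-1},\qquad\{\gamma\}=[\gamma]+[t\gamma t],\qquad\rho_h=\sum_{h'\prec h}[h{h'}^{-1}].\]
Note that $\rho_1=\rho_t=0$ and $\rho_{th}=t\rho_ht$.

\begin{lemma}\label{lem:loop}
Let $H$ be a disk homotopy from the inclusion of $D$ to itself, and let $b$ be the 3-cycle in $\wt X$ traced out by $\wt H$. Then $d(H)=\sum_h(b\cdot\alpha_h)\rho_h$.
\end{lemma}

\begin{proof}
The image of $\Theta$ in $H^4(M\times M)$ evaluates on a product $x\times y$ as $x\cdot y$. By Lemma~\ref{lem:homology}(2) and the K\"unneth theorem, this image is zero. So $\Theta=\delta\omega$ for some $\omega\in H^3(M\times M\setminus\Delta)$, and $d_\gamma(H)=\langle\omega,\Psi_{\gamma*}[\partial A]\rangle$.

The faces $\tau=0$ and $\tau=1$ cancel. The faces $\sigma=0,1$ contribute nothing, since $\Psi_\gamma$ is independent of $\tau$ there. Let $p,p'\in\partial\wt D$ be the lifted endpoints of the arcs $c_\sigma$. The remaining three faces are the images of $b$ under the maps
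\[z\mapsto(z,\gamma z),\qquad z\mapsto(p,\gamma z),\qquad z\mapsto(z,\gamma p').\]
Each map takes values in $M\times M\setminus\Delta$ once we delete at most one boundary point from $\wt X$. The cycle $b$ avoids that point, and deleting it does not change homology. Hence $d_\gamma(H)$ is the value at $b$ of a linear function on $H_3(\wt X)$. By Lemma~\ref{lem:homology}(1), it suffices to evaluate this function on $\Sigma_h$.

Choose $z\in\Sigma_h$. The product $\Sigma_h\times\gamma\Sigma_h$ misses $\Delta$, and in this product the image of $\Sigma_h$ under the first map is homologous to $z\times\gamma\Sigma_h+\Sigma_h\times\gamma z$. So the sum of the three images is homologous in $M\times M\setminus\Delta$ to the boundary of
\[\eta\times\gamma\Sigma_h+\Sigma_h\times\gamma\eta',\]
where $\eta$ and $\eta'$ are paths from $p$ and $p'$ to $z$. The value of $\Theta$ on this chain is $\eta\cdot\Sigma_{\gamma h}+\eta'\cdot\Sigma_{\gamma^{-1}h}$. The first term is $1$ exactly when $\gamma h\prec h$, and the second is $1$ exactly when $\gamma^{-1}h\prec h$. Their sum is the coefficient of $\gamma$ in $\rho_h$.
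\end{proof}

The diffeomorphisms in the next proposition come from a loop of circles in a surgered manifold, a construction that goes back to Wall \cite{Wall64}. One may think of them as barbell diffeomorphisms in which one cuff is immersed. They take $D$ to a self-referential disk in the sense of Gabai \cite{Gab}.

\begin{proposition}\label{prop:diffeo}
For each $g\in\Gamma\setminus\{1\}$ there are an admissible diffeomorphism $f_g$ of $X$, whose lift fixes every $\alpha_h$, and a disk homotopy $H_g$ from the inclusion of $D$ to $f_g|_D$, such that $H_g$ misses $\alpha$ and $d(H_g)=\{g\}$.
\end{proposition}

\begin{proof}
Choose a 4-ball in the interior of $X_2^\circ$ that misses $D\cup R\cup\alpha$. In it, take an unknotted 2-sphere $O$ bounding a 3-ball $V$. Let $X^*$ be the result of surgery on $O$, and let $C\subset X^*$ be the core of the new $S^1\times D^3$. We identify $X^*\setminus C$ with $X\setminus O$. The meridian spheres of $C$ are then parallel copies of $O$, and they bound parallel copies of $V$.

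Perturb the double cover $S^2\to R$ to a generic immersion $a$ that meets $D$ transversely in two points $p_1,p_2$. We may choose the sweepout so that $p_1$ and $p_2$ lie on different arcs $c_\sigma$. Let $\wt a$ be the lift of $a$ that meets $\wt D$ over $p_1$. Since $a$ double covers $R$, the lift that meets $\wt D$ over $p_2$ is $t\wt a$. Choose an embedded arc $\beta$ that starts on $a$, misses $D\cup\alpha$, crosses $V$ once and ends on $O$. We can choose $\beta$ so that its lift starting on $\wt a$ crosses a lift $\wt V$ of $V$ and ends on the boundary of $g\wt V$.

Define a loop of circles $C_\tau$ in $X^*$ based at $C$ as follows. Push a short arc of $C$ backwards along $\beta$, sweep it once over the sphere $a$, and return it along $\beta$. After a small perturbation, each $C_\tau$ is embedded, and the trace is a generically immersed torus that misses $\alpha$. It meets $D$ in two points, which we still call $p_1,p_2$.

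Extend $C_\tau$ to an ambient isotopy $\Phi_\tau$ supported near the trace. The manifold $X^*$ is spin, and an isotopy preserves a spin structure, so $\Phi_1$ preserves the normal framing of $C$ up to homotopy. We may therefore take $\Phi_1$ to be the identity near $C$. It then defines a diffeomorphism $f_g$ of $X$. By general position, $f_g$ fixes a connected subcomplex that contains $\partial X\cup\alpha$ and carries $\pi_1(X)$. So $f_g$ is admissible and its lift fixes each $\alpha_h$.

To find $f_g(D)$, we move $D$ out of the way of $C_\tau$. When $C_\tau$ reaches $p_i$, push a small disk $D_i\subset D$ around $p_i$ ahead of it as a finger, and let the finger follow that point of $C_\tau$ from then on. Generically the two trajectories avoid the double points of the trace. So this gives an isotopy $e_\tau$ of $D$ with $e_\tau(D)\cap C_\tau=\emptyset$. Then $\Phi_1\Phi_\tau^{-1}e_\tau$ is an isotopy from $f_g|_D$ to $e_1$ that misses $C$ and $\alpha$.

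The disk $e_1(D)$ is obtained from $D$ by tubing to two parallel copies $O_1,O_2$ of $O$. The $i$th tube runs from $p_i$ along $a$ and then along $\beta$. Let $V_i$ be the parallel copy of $V$ bounded by $O_i$. Shrink each $O_i$ across $V_i$, and then retract the tubes. Together with the isotopy above, this is the reverse of a disk homotopy $H_g$ that misses $\alpha$.

Double points occur only when $O_i$ sweeps through the circle in which the $j$th tube meets $V_i$. If $i\ne j$, the two preimages lie in $D_i$ and $D_j$. No arc $c_\sigma$ meets both of these small disks, so such double points are not counted.

If $i=j$, there is a circle of double points. One preimage runs once around a simple closed curve in $D_i$, namely the meridian of the tube, while the other stays inside that curve. The vector between the two preimages has winding number one. So it points forwards along an arc $c_\sigma$ an odd number of times, and backwards an odd number of times. The circle therefore contributes $[\gamma_i]$, where $\gamma_i$ is its group element.

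In the lift that starts from $\wt D$, the first tube crosses $\wt V$ and ends at $g\wt V$, while the second crosses $t\wt V$ and ends at $tg\wt V$. Thus $\gamma_1=g$ and $\gamma_2=tgt$, up to inversion.
\end{proof}

The elements $\{g\}$ lie in the span of the $\rho_h$, so the usual Dax invariant does not distinguish the disks $f_g(D)$. However, we will see in Section~\ref{sec:construct} that an isotopy of splitting spheres only introduces the combinations $\rho_h+\rho_{th}$. We need the following algebraic fact about them.

\begin{lemma}\label{lem:algebra}
Let $g_k=ststs^k$. For distinct $k,l\ge1$, the element $\{g_k\}+\{g_l\}$ is not in the subspace of $\F[\Gamma]$ spanned by $t$ and the elements $\rho_h+\rho_{th}$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the $\F$-vector space with generators $\langle\gamma\rangle$, for $\gamma\in\Gamma$, and relations
\[\langle\gamma\rangle=\langle\gamma^{-1}\rangle=\langle t\gamma\rangle=\langle\gamma t\rangle,\qquad\langle\gamma\rangle=0\ \text{ if }\gamma^2=1.\]
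Call $w=s^{m_0}ts^{m_1}t\cdots ts^{m_n}$, with all $m_i\ne0$, a \emph{core word} of \emph{length} $n$. If $w$ is a core word, then $tw$ and $wt$ have infinite order. Hence $\mathcal V$ has one basis element $\langle w\rangle=\langle w^{-1}\rangle$ for each pair of distinct, mutually inverse core words.

There is a linear map $\Lambda\colon\F[\Gamma]\to\mathcal V$ with $\Lambda(t)=0$ and $\Lambda\{\gamma\}=\langle\gamma\rangle$ for all $\gamma$. To define it, consider the elements $\gamma,\gamma^{-1},t\gamma t,t\gamma^{-1}t$. If they are distinct, send one of them to $\langle\gamma\rangle$ and the other three to zero. If they are not distinct, send them all to zero. In the latter case $\gamma^2=1$ or $(\gamma t)^2=1$, so $\{\gamma\}$ and $\langle\gamma\rangle$ both vanish.

Put
\[R_h=\Lambda(\rho_h+\rho_{th})=\sum_{h'\prec h}\langle h{h'}^{-1}\rangle.\]
We must show that $\langle g_k\rangle+\langle g_l\rangle$ is not a sum of elements $R_h$.

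For a core word $w$ as above, let $u_i=s^{m_0}t\cdots ts^{m_i}$. The elements $h'\prec w$ are $1$ and $u_i,u_it$ for $0\le i<n$. Thus
\[R_w=\langle w\rangle+\sum_{i=0}^{n-1}\big(\langle wu_i^{-1}\rangle+\langle wtu_i^{-1}\rangle\big).\]
The elements $h'\prec wt$ are the same ones together with $w$. Since $\langle wt\rangle=\langle w\rangle$ and $\langle wtw^{-1}\rangle=0$, we get $R_{wt}=R_w$. Also $R_{th}=R_h$ and $R_1=0$. So it suffices to consider core words.

Suppose that $n\ge1$. Write $w=us^mts^c$, where $u=u_{n-2}t$ if $n\ge2$ and $u=1$ if $n=1$. Put $y_u(a,b)=\langle us^ats^bu^{-1}\rangle$. Counting occurrences of $t$ shows that, modulo basis elements of length at most $2n-2$,
\begin{equation}\label{eq:top}
R_w\equiv\langle us^mts^cts^{-m}u^{-1}\rangle+y_u(m,c-m)+y_u(m,c).
\end{equation}
The first term is a basis element of length $2n$ represented by a conjugate of a power of $s$. It determines $u$, $m$ and $|c|$. For nonzero $a,b$ with $a+b\ne0$, the element $y_u(a,b)$ is a basis element of length $2n-1$, and the only coincidences among these are $y_u(a,b)=y_u(-b,-a)$. Finally, $y_u(a,-a)=0$, and $y_u(a,0)$ has length at most $2n-2$.

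Now suppose that $\langle g_k\rangle+\langle g_l\rangle=\sum_{w\in\mathcal S}R_w$ for a finite set $\mathcal S$ of core words. The left side is a sum of two distinct basis elements of length two, and neither is represented by a conjugate of a power of $s$. Since $R_{s^c}=\langle s^c\rangle$, the maximal length $n$ of a word in $\mathcal S$ is at least one. Shorter words in $\mathcal S$ only contribute terms of length at most $2n-2$.

The terms of length $2n$ in \eqref{eq:top} must cancel. So the words of length $n$ in $\mathcal S$ come in pairs $us^mts^{\pm c}$ with $c>0$. Such a pair contributes
\[y_u(m,c-m)+y_u(m,-c-m)+y_u(m,c)+y_u(m,-c).\]
Give $y_u(a,b)$ the weight $|a|+|b|$. Among these four terms there is a unique one of largest weight, namely $y_u(m,b)$ with $b=-\operatorname{sgn}(m)(|m|+c)$. Since $|b|>|m|$, it is a basis element of length $2n-1$, and it determines $u$, $m$ and $c$. Choose a pair for which this weight is maximal. Its term of largest weight cannot cancel. Hence the right side contains a basis element of odd length, while the left side does not. This is a contradiction.
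\end{proof}

\section{Constructing splitting spheres}\label{sec:construct}

We begin with the case of a torus summand. The argument follows \cite[Sections 3--4]{KNT}. We include it because the other component may have group $\Z/2$, a case that \cite[Proposition 1.3]{LXZ} excludes.

\begin{proposition}\label{prop:handle}
Let $L=L_1\sqcup L_2$ be a split link in which $L_2$ has an unknotted torus summand. Then $L$ has infinitely many smooth splitting spheres that are pairwise not topologically isotopic.
\end{proposition}

\begin{proof}
The torus summand is a thin tube around an arc. A 2-sphere $S\subset X_2^\circ$ linking that arc also links a curve on $L_2$ once, so $[S]\ne0$ in $H_2(X_2)$. By duality there is a relative 2-cycle in $(X_2^\circ,\partial X_2)$ that has intersection number one with $S$.

Take $\Gamma=D_\infty$. Let $Z$ be the full preimage of this relative cycle in $B$, and let $\wt S\subset B$ be a lift of $S$. Then $Z\cdot\gamma\wt S=1$ exactly when $\gamma\in\langle t\rangle$. By Lemma~\ref{lem:transfer}, the class $x=\wt S+t\wt S$ is nonzero in $H_2(B)$.

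For $k\ge1$, let $f_k$ be the barbell diffeomorphism \cite{BG} whose cuffs are $S$ and a parallel copy of $S$, and whose bar lifts to an arc from $\wt S$ to $r^k\wt S$. It is admissible. A barbell diffeomorphism with cuffs $S',S''$ changes a 2-cycle $Z$ by $(Z\cdot S')S''+(Z\cdot S'')S'$; see \cite[Lemma 2.3]{KNT}. Summing over the lifts of the barbell, and using $tr^k=r^{-k}t$, we get
\[[\wt f_kZ+Z]=(r^k+r^{-k})x\in H_2(\wt X).\]
The same formula shows that $\wt f_k$ fixes the class of every translate of $\wt S$.

Suppose that $f_k(\Sigma)$ is isotopic to $f_l(\Sigma)$ with $k\ne l$, and let $F_\tau$ be given by Lemma~\ref{lem:iso}. The cycle $\wt F_1Z+\wt f_lZ$ lies in $\wt f_l(B)$ and represents $(r^k+r^{-k}+r^l+r^{-l})x$. Applying $\wt f_l^{-1}$ shows that this class lies in $H_2(B)$. But it has a nonzero component in the block $r^kB\ne B$, a contradiction.
\end{proof}

We now prove the theorems of the introduction, restating each for convenience.

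\begin{concthm}
Let $L$ be a 2-component split link with at least two unknotted projective plane summands, on the same component or on different components. Then $L$ has infinitely many splitting spheres that are all homotopic in $S^4\setminus L$ but are pairwise not concordant.
\end{concthm}

\begin{proof}
Take $\Gamma=D_\infty$. By Remark~\ref{rem:rp2}, $X$ contains two disjoint smooth projective planes whose fundamental groups are generated by elements mapping to reflections in $\Gamma$. Join their tubular neighborhoods by a 1-handle to obtain a codimension-0 submanifold $Y$ of the interior of $X$. Then
\[\pi_1(Y)=\langle u,v\mid u^2,v^2\rangle.\]
By rerouting the 1-handle, we can conjugate the image of $v$ by any element of $\Gamma$. So we can arrange that $uv$ maps to $r^m$ for any integer $m$ of a certain parity. For each $j\ge1$, choose $Y=Y_j$ so that $m=m_j$ is $5^j$ or $2\cdot5^j$.

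On the free $\Z[\pi_1(Y_j)]$-module with basis $e,e'$, consider the skew-hermitian quadratic form
\[\lambda(e,e')=1,\qquad\lambda(e,e)=\lambda(e',e')=0,\qquad\mu(e)=u,\qquad\mu(e')=v.\]
The required identity $\lambda(x,x)=\mu(x)-\overline{\mu(x)}$ holds on the basis because $u$ and $v$ are involutions. The form defines an element of $L_6^s(\Z[\pi_1(Y_j)])$.

Apply Wall's realization theorem \cite[Theorem 5.8]{Wall} to this form and the 5-manifold $Y_j\times I$. It produces a normal bordism rel.\ boundary from the identity of $Y_j\times I$ to a simple homotopy equivalence. The bordism is obtained by attaching two 3-handles along null-homotopic spheres, and its surgery kernel is the given form. Its far end is an $s$-cobordism rel.\ boundary from $Y_j$ to $Y_j$. The group $\pi_1(Y_j)$ is virtually cyclic, hence good, so this $s$-cobordism is topologically a product \cite[Theorem 7.1A]{FQ}.

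Extend everything by products over $X\setminus Y_j$. We obtain:
\begin{itemize}
\item a normal bordism $N_j\to X\times I\times[0,1]$, rel.\ boundary, from the identity of $X\times I$ to a homotopy equivalence $M_j\to X\times I$;
\item a homeomorphism $\Phi_j\colon X\times I\to M_j$ that is the identity on $X\times\{0\}\cup\partial X\times I$.
\end{itemize}
Let $f_j$ be the restriction of $\Phi_j$ to $X\times\{1\}$, viewed as a homeomorphism of $X$ fixing $\partial X$. The composite $X\times I\to M_j\to X\times I\to X$ is a homotopy from the identity to $f_j$. So each splitting sphere $f_j(\Sigma)$ is homotopic to $\Sigma$.

Fix $i<j$ and put $k=5^j$. Glue $N_i$ to $N_j$ along their common end $X\times I$. The result is a 6-manifold $W$ with a normal map to $X\times I\times J$, where $J=[-1,1]$. Restrict a stable framing of $S^4$ to $X$ and pull it back to frame $W$. Let $\varphi$ be the composite $W\to X\to\mathcal K$.

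\begin{claim}\label{claim:arf}
Both $W$ and $W^{(k)}$ are proper, $\Arf(W)=0$, and $\Arf(W^{(k)})=1$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $n$ be $1$ or $k$. The manifold $W$ is homotopy equivalent to a wedge of $X$ and four 3-spheres, namely the classes $e,e'$ in each of $N_i$ and $N_j$. So $H_3(W^{(n)})$ is the direct sum of $H_3(X^{(n)})$ and the span of the lifts of these spheres.

The first summand comes from the boundary, so it lies in the radical. The lifts of $\Sigma$ cut $X^{(n)}$ into punctured copies of $X_1$, $X_2$ and their double covers. By Lemma~\ref{lem:transfer}, these lifts generate $H_3(X^{(n)})$. Each of them has a neighborhood in $W^{(n)}$ that admits a framed embedding in $S^4\times D^2$, and $H_3(S^4\times D^2)=0$. By (Q2), $q$ vanishes on the first summand.

In each of $N_i$ and $N_j$, the spheres have lifts $e_x,e'_x$ indexed by $x\in\Z/n$. The values of $\lambda$ show that these lifts form a symplectic basis of the second summand. In particular $W^{(n)}$ is proper.

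A double point of $e$ lifts to a double point of $e_x$ exactly when its group element fixes $x$. By (Q4), $q(e_x)=1$ exactly when $ux=x$. Likewise $q(e'_x)=1$ exactly when $vx=x$. So each half of $W$ contributes to the Arf invariant the number of common fixed points of $u$ and $v$ in $\Z/n$. Two reflections of $\Z/n$ have the same fixed point exactly when their product acts trivially. Hence $N_i$ contributes $1$ if $n$ divides $m_i$ and $0$ otherwise, and similarly for $N_j$.

For $n=1$, both halves contribute $1$. For $n=k$, only $N_j$ does.
\end{proof}

Suppose now that $f_i(\Sigma)$ and $f_j(\Sigma)$ are concordant. We have
\[\partial W=M_i\cup M_j\cup\big(\partial(X\times I)\times J\big).\]
Place a concordance $C$ in $X\times\{1\}\times J$, taking it to be a product near its ends. Then
\[T=\Phi_i(\Sigma\times I)\cup(\Sigma\times\{0\}\times J)\cup\Phi_j(\Sigma\times I)\cup C\]
is a bicollared submanifold of $\partial W$, and it is the mapping torus of a homeomorphism of $S^3$. The framing of its fiber $\Sigma\times\{0\}\times\{0\}$ is restricted from $S^4$, so it extends over a 4-ball.

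The concordance $C$ separates $X\times J$, since its dual class restricts to zero on an end. Call the two sides $P_1$ and $P_2$, where $P_a$ contains $\partial X_a\times J$. As $C$ is simply connected, $\pi_1(X\times J)=\pi_1(P_1)*\pi_1(P_2)$. The inclusion of either end induces an isomorphism on $\pi_1$ that respects the free factors. So either end of $P_a$ carries $\pi_1(P_a)$.

It follows that $T$ separates $\partial W$ into two pieces $Z_1,Z_2$. The piece $Z_a$ is a cyclic union of $P_a$ and three copies of $X_a^\circ\times I$, together with $\partial X_a\times I\times J$. The last part kills the loop that goes around the cycle. Thus $\pi_1(Z_a)$ is generated by $\pi_1(X_a^\circ\times\{0\}\times\{0\})$. With a basepoint on $\Sigma\times\{0\}\times\{0\}$, the map $\varphi$ therefore sends $\pi_1(Z_1)$ to $\langle s\rangle$ and $\pi_1(Z_2)$ to $\langle t\rangle$. It sends $\pi_1(T)$ to $\langle s\rangle\cap\langle t\rangle=1$.

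We can now define a map $\partial W\to\mathcal K$ that projects a bicollar of $T$ to $[-1,1]$, sends the two complementary pieces to the two copies of $\RP^\infty$, and agrees with $\varphi$ on $\pi_1$. Since $\mathcal K$ is aspherical, this map is homotopic to $\varphi|_{\partial W}$. After a homotopy of $\varphi$, all hypotheses of Proposition~\ref{prop:split} hold, because $k=5^j\equiv1\pmod4$. Hence $\Arf(W^{(k)})=\Arf(W)$, contradicting Claim~\ref{claim:arf}.
\end{proof}

\begin{smooththm}
Let $L=L_1\sqcup L_2$ be a split link in which $L_1$ is a 2-knot and $L_2$ is the connected sum of a 2-knot and an unknotted projective plane. Then $L$ has infinitely many smooth splitting spheres that are pairwise not topologically isotopic.
\end{smooththm}

\begin{proof}
We use the notation of Section~\ref{sec:dax}. For $k\ge1$, let $f_k$ and $H_k$ be given by Proposition~\ref{prop:diffeo} for $g_k=ststs^k$. Suppose that $f_k(\Sigma)$ and $f_l(\Sigma)$ are topologically isotopic with $k\ne l$. Lemma~\ref{lem:iso} gives an isotopy $F_\tau$ with $F_0=f_k$ and $F_1(X_2^\circ)=f_l(X_2^\circ)$.

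The disks $F_1|_D$ and $f_l|_D$ lie in $f_l(X_2^\circ)$ and are homotopic rel.\ boundary in $X$. The map $\pi_2(X_2^\circ)\to\pi_2(X)$ is injective, since its composite with $\pi_2(X)\to\pi_2(X_2)$ is an isomorphism. So there is a disk homotopy $H'$ from $F_1|_D$ to $f_l|_D$ inside $f_l(X_2^\circ)$. Its lift lies in $\wt f_l(B)$, which is disjoint from $\gamma\wt f_l(B)$ for $\gamma\notin\langle t\rangle$. Hence $d(H')=\epsilon t$ for some $\epsilon\in\F$.

Let $H$ be the concatenation of $H_k$, the isotopy $F_\tau|_D$, the homotopy $H'$, and the reverse of $H_l$. Let $b$ be the 3-cycle traced out by $\wt H$. By Proposition~\ref{prop:diffeo} and Lemma~\ref{lem:loop},
\begin{equation}\label{eq:final}
\{g_k\}+\{g_l\}+\epsilon t=d(H)=\sum_h(b\cdot\alpha_h)\rho_h.
\end{equation}

We claim that $b\cdot\alpha_h=b\cdot\alpha_{th}$ for $h\notin\langle t\rangle$. Here we use the fact that $F_\tau$ is an isotopy of all of $X$, and not just of $D$. By Lemma~\ref{lem:homology}(3), there is a 3-chain $E$ in $B$ whose boundary is $\wt D+t\wt D$ plus a chain in $\partial\wt X$. The lifted isotopy $\wt F_\tau$ commutes with $t$ and fixes $\partial\wt X$. So the trace of $E$ under $\wt F_\tau$ is a homology from $b+tb$ to the cycle
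\[(1+t)\big(\wt H_k+\wt H'+\wt H_l\big)+\wt f_kE+\wt F_1E.\]
The chains $\wt H_k$ and $\wt H_l$ miss every lift of $\alpha$. The other terms lie in $\wt f_k(B)\cup\wt f_l(B)$. For $h\notin\langle t\rangle$, the arc $\alpha_h$ misses $B$ and is fixed by $\wt f_k$ and $\wt f_l$, so it misses these terms too. Thus $(b+tb)\cdot\alpha_h=0$, which proves the claim.

Since $\rho_1=\rho_t=0$, the right side of \eqref{eq:final} is a sum of elements $\rho_h+\rho_{th}$. This contradicts Lemma~\ref{lem:algebra}.
\end{proof}

\begin{mainthm}
Let $K_1\sqcup K_2$ be a split link in $S^4$, and let $U_1,U_2$ be unknotted surfaces. Suppose that either $\dim H_1(U_1;\F)+\dim H_1(U_2;\F)\ge2$, or $K_1$ and $K_2$ are 2-spheres. Then $(K_1\#U_1)\sqcup(K_2\#U_2)$ has infinitely many pairwise non-isotopic splitting spheres.
\end{mainthm}

\begin{proof}
If $U_1$ or $U_2$ is orientable of positive genus, apply Proposition~\ref{prop:handle}, relabeling the components if necessary. Otherwise, $U_1$ and $U_2$ together consist of $n=\dim H_1(U_1)+\dim H_1(U_2)$ projective plane summands.

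If $n\ge2$, apply Theorem~\ref{thm:conc}; isotopic spheres are concordant. If $n\le1$, then $K_1$ and $K_2$ are 2-spheres. The case $n=1$ is Theorem~\ref{thm:smooth}, and the case $n=0$ is \cite[Theorem 1.1]{LXZ}.
\end{proof}

\begin{thebibliography}{HKM23}

\bibitem[BDK07]{BDK}
J.~Brookman, J.~F. Davis, and Q.~Khan.
\newblock Manifolds homotopy equivalent to $P^n\#P^n$.
\newblock {\em Math. Ann.}, 338:947--962, 2007.

\bibitem[Bro69]{Bro69}
W.~Browder.
\newblock The Kervaire invariant of framed manifolds and its generalization.
\newblock {\em Ann. of Math. (2)}, 90:157--186, 1969.

\bibitem[Bro72]{Bro72}
W.~Browder.
\newblock {\em Surgery on simply-connected manifolds}.
\newblock Springer, 1972.

\bibitem[Brn72]{Brown}
E.~H. Brown, Jr.
\newblock Generalizations of the Kervaire invariant.
\newblock {\em Ann. of Math. (2)}, 95:368--383, 1972.

\bibitem[BG19]{BG}
R.~Budney and D.~Gabai.
\newblock Knotted 3-balls in $S^4$.
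\newblock arXiv:1912.09029.

\bibitem[Cap74]{Cap}
S.~E. Cappell.
\newblock On connected sums of manifolds.
\newblock {\em Topology}, 13:395--400, 1974.

\bibitem[Dax72]{Dax}
J.-P. Dax.
\newblock \'Etude homotopique des espaces de plongements.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 5:303--377, 1972.

\bibitem[EK71]{EK}
R.~D. Edwards and R.~C. Kirby.
\newblock Deformations of spaces of imbeddings.
\newblock {\em Ann. of Math. (2)}, 93:63--88, 1971.

\bibitem[FQ90]{FQ}
M.~H. Freedman and F.~Quinn.
\newblock {\em Topology of 4-manifolds}.
\newblock Princeton University Press, 1990.

\bibitem[Gab21]{Gab}
D.~Gabai.
\newblock Self-referential discs and the light bulb lemma.
\newblock {\em Comment. Math. Helv.}, 96:483--513, 2021.

\bibitem[HKM23]{HKM}
M.~Hughes, S.~Kim, and M.~Miller.
\newblock Non-isotopic splitting spheres for a split link in $S^4$.
\newblock arXiv:2307.12140.

\bibitem[KNT26]{KNT}
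S.~Kim, G.~Nahm, and A.~Tatsuoka.
\newblock Knotting and linking in 4 and 5 dimensions from barbell diffeomorphisms.
\newblock arXiv:2603.20130.

\bibitem[KS77]{KS}
R.~C. Kirby and L.~C. Siebenmann.
\newblock {\em Foundational essays on topological manifolds, smoothings, and triangulations}.
\newblock Princeton University Press, 1977.

\bibitem[KT24]{KT}
D.~Kosanovi\'c and P.~Teichner.
\newblock A new approach to light bulb tricks: disks in 4-manifolds.
\newblock {\em Duke Math. J.}, 173:673--721, 2024.

\bibitem[KK24]{KK}
M.~Krannich and A.~Kupers.
\newblock A note on homotopy and pseudoisotopy of diffeomorphisms of 4-manifolds.
\newblock arXiv:2402.16167.

\bibitem[LXZ26]{LXZ}
J.~Lin, Y.~Xie, and B.~Zhang.
\newblock Splitting spheres for $S^2$-links in $S^4$.
\newblock arXiv:2608.02785.

\bibitem[Mas74]{Mas}
W.~S. Massey.
\newblock Imbeddings of projective planes and related manifolds in spheres.
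\newblock {\em Indiana Univ. Math. J.}, 23:791--812, 1974.

\bibitem[Mil68]{Mil}
J.~W. Milnor.
\newblock Infinite cyclic coverings.
\newblock In {\em Conference on the Topology of Manifolds}, pages 115--133. Prindle, Weber \& Schmidt, 1968.

\bibitem[Tat25]{Tat}
A.~Tatsuoka.
\newblock Splitting spheres for unlinked $S^2$'s in $S^4$.
\newblock arXiv:2502.01817.

\bibitem[Wal64]{Wall64}
C.~T.~C. Wall.
\newblock Diffeomorphisms of 4-manifolds.
\newblock {\em J. London Math. Soc.}, 39:131--140, 1964.

\bibitem[Wal99]{Wall}
C.~T.~C. Wall.
\newblock {\em Surgery on compact manifolds}.
\newblock American Mathematical Society, second edition, 1999.

\end{thebibliography}
\end{document}
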